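\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\operatorname{Err}}

\title{Optimal weak rates for positivity preserving approximations of the Dean--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

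\begin{document}
\maketitle

\begin{abstract}
We construct a regularized Dean--Kawasaki equation whose solutions are smooth probability densities and which approximates $N$ independent Brownian particles to high order, uniformly in time. On smooth test functions its weak error is $O(N^{-2}/\log N)$ for every initial distribution and in every dimension, and it is superpolynomially small if the initial density is bounded away from zero. This improves the weak error theorem of Damnjanovi\'c, Djurdjevac and Perkowski in both regimes and answers their question whether positivity is compatible with higher order convergence. For test functions in $C^\alpha$ with $\alpha\notin\{d/2,d/2+1\}$ we determine, up to constants, the smallest worst-case dynamic error that an approximation by probability measures can have, and we show that our equation attains it.

\smallskip
\noindent\textbf{MSC Classification:} 60H15, 60H35, 60J60, 60K35
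\end{abstract}

\section*{Introduction}

The empirical measure $\mu_t=\frac1N\sum_{i=1}^N\delta_{B^i_t}$ of independent Brownian motions on $\T^d=\R^d/\Z^d$ is a martingale solution of the Dean--Kawasaki equation \cite{Dea96,Kaw94}
\begin{equation}\label{eq:DK}
 \partial_t\rho=\frac12\Delta\rho+\frac1{\sqrt N}\nabla\cdot(\sqrt\rho\,\xi),
\end{equation}
driven by space-time white noise $\xi$. By a theorem of Konarovskyi, Lehmann and von Renesse \cite{KLvR19} there are no other solutions. A description of the particles by a density must therefore modify \eqref{eq:DK}. The cost of the modification can be measured by the weak error $|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]|$ of its solution $u$.

So far one has had to choose between high order and positivity. The discretizations in \cite{CF23,CFIR26,ACS26} have arbitrarily high order when the density is bounded from below, but they can become negative. Positivity and mass are preserved by the Stratonovich equations of \cite{FG24} and by the It\^o equation of Djurdjevac, Kremp and Perkowski \cite{DKP24}. The latter allows all initial data and has weak error $O(N^{-1-2/(d+2)}(t+\log N))$; see \cite{DJP25} for interacting particles.

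The work closest to ours is by Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP26}. They study the spectral regularization
\begin{equation}\label{eq:spectral}
 \md\tilde u_t=\frac12\Delta\tilde u_t\,\md t+\frac1{\sqrt N}\nabla\cdot\bigl(K_\eps*(f(\tilde u_t^+)\,\md W_t)\bigr),
\end{equation}
where $K_\eps$ is a smooth Fourier cutoff at frequency $1/\eps$. Let $\delta^2=N^{-1}\eps^{-d}$ and $\kappa^2=\delta^2(1\vee d\log\frac1\eps)$, and let the initial density take values in $[\rho_{\min},\rho_{\max}]$. For $f=\sqrt{\cdot}$, $\kappa\le 1$ and Lipschitz $\varphi\in C^\alpha$, their main result \cite[Theorem~1.3]{DDP26} bounds the weak error, uniformly in time, by an initial error plus a dynamic error of order
\begin{equation}\label{eq:old}
 \frac1N\Bigl(\eps^\alpha+\delta\rho_{\max}^{1/2}\exp\Bigl(-c\frac{\rho_{\min}^2}{\kappa^2\rho_{\max}}\Bigr)\Bigr).
\end{equation}
This gives $N^{-1-\alpha/d}(\log N)^{3\alpha/d}$ if $\rho_{\min}>0$. If $\rho_{\min}=0$ it gives $N^{-1-\alpha/(2\alpha+d)}$, which is always larger than $N^{-3/2}$. Equation \eqref{eq:spectral} does not preserve positivity, and \cite{DDP26} leaves open whether a positivity preserving approximation can beat the rate of \cite{DKP24}.

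We show that it can, and by how much. We write $\sqrt u=u\cdot u^{-1/2}$ and regularize only the second factor, as an operator rather than pointwise:
\begin{equation}\label{eq:new-intro}
 \md u_t=\frac12\Delta u_t\,\md t+\frac1{\sqrt N}\nabla\cdot\Bigl(u_t\,S\bigl(\tfrac1N\vee Su_tS\bigr)^{-1/2}\md W_t\Bigr).
\end{equation}
Here $S$ is an explicit Fourier multiplier supported in $|k|\le1/\eps$, and $u_t$ acts by multiplication, so that $Su_tS$ is a finite Gram matrix. The noise is of transport type, which preserves positivity. The threshold $1/N$ keeps the equation parabolic. As long as the threshold is inactive, the flux has exactly the Dean--Kawasaki covariance on all frequencies $|k|\le 1/\eps$.

We now describe the results in more detail. Equation \eqref{eq:new-intro} has a unique strong solution starting from any probability measure, and its Fourier coefficients decay exponentially beyond $1/(\eps\wedge\sqrt t)$, uniformly in $N$. In particular it can be started from $\mu_0$, and then there is no initial error. Theorem~\ref{thm:main} replaces \eqref{eq:old} by
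\begin{equation}\label{eq:new}
 \frac1N\Bigl(\eps^{2\alpha}+\delta^2\exp\Bigl(-c\frac{\rho_{\min}}{\kappa^2}\Bigr)\Bigr).
\end{equation}
Both small factors are squared, and no bound on $\rho_{\max}$, $\kappa$ or $\nabla\varphi$ is needed. For $\rho_{\min}>0$ we obtain the rate $N^{-1-2\alpha/d}(\log N)^{2\alpha/d}$. For arbitrary initial data the theorem gives more than \eqref{eq:new}, namely the rate
\begin{equation}\label{eq:rate}
 r_\alpha(N):=\begin{cases}
 N^{-1-2\alpha/d},&0<\alpha\le d/2,\\
 N^{-2}(\log N)^{-(\alpha-d/2)},&d/2<\alpha\le d/2+1,\\
 N^{-2}(\log N)^{-1},&\alpha>d/2+1,
 \end{cases}
\end{equation}
with an additional factor $(\log N)^3$ at $\alpha=d/2$ and $(\log\log N)^3$ at $\alpha=d/2+1$.

The lower bound in \cite{DDP26} concerns the particular equation \eqref{eq:spectral} in $d=1$. Ours concern all approximations by probability measures. Theorem~\ref{thm:lower} shows that none of them has a dynamic error $o(r_\alpha(N))$ uniformly over bounded initial densities, or $o(N^{-1-2\alpha/d})$ for the uniform initial density. This is a quantitative form of the non-existence result in \cite{KLvR19}. The full weak error can only be bounded from below under a constraint on the resolution, since $\mu$ approximates itself. Theorem~\ref{thm:lower-full} shows that whenever the initial law vanishes on an open set, a model with resolution $N^{-\beta}$ has full weak error at least $N^{-2-4\beta-o(1)}$. Finally, Proposition~\ref{prop:spectral} improves the bound for \eqref{eq:spectral} itself: the second term in the bracket of \eqref{eq:old} can be replaced by $\delta^2+\delta\eps^2$.

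We do not know whether the additional logarithms at the two critical exponents are necessary, nor the logarithm in the high density rate for $\alpha\ge d/2$. We treat only independent particles, and we do not study the cost of simulating \eqref{eq:new-intro}.

Several tools are borrowed. The duality is from \cite{KLvR19}. Its use for weak errors is from \cite{DKP24}, and its complex version and the passage to moments are from \cite{DDP26}. The representation of a transport SPDE by conditional laws is classical \cite{KX99,CG19}. In \cite{ACS26} the square root of a density-weighted Gram matrix is used to reproduce the covariance of the flux; we use the inverse square root and keep the factor $u$ outside. The pointwise variance of our velocity field is a variant of the leverage score, or inverse regularized Christoffel function, of kernel regression \cite{PBV18}.

Section~\ref{sec:main} defines the equation and proves the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:defect} compares the covariance of our noise with that of \eqref{eq:DK}. Section~\ref{sec:spectral} returns to \eqref{eq:spectral}. The duality is treated in Section~\ref{sec:duality} and well-posedness in the appendix.

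\paragraph{Notation}
We write $e_k(x)=e^{2\pi ik\cdot x}$, $\hat u(k)=\langle u,e_{-k}\rangle$ and $\langle k\rangle=1\vee|k|$. The heat kernel of $\frac12\Delta$ is $p_t$, and $P_t=p_t*\cdot$. Let $(\Delta_j)_{j\ge0}$ be Littlewood--Paley blocks with spectrum in $\{|k|\le2\}$ for $j=0$ and in $\{2^{j-1}\le|k|\le2^{j+1}\}$ for $j\ge1$. For $\alpha>0$, the space $C^\alpha$ consists of the $\varphi:\T^d\to\C$ with
\[
 \|\varphi\|_{C^\alpha}:=\|\varphi\|_\infty+\sup_{j\ge0}2^{j\alpha}\|\Delta_j\varphi\|_\infty<\infty .
\]
Unless stated otherwise, constants depend only on $d$, $\alpha$ and, where it appears, $\beta$.

\section{Main results}\label{sec:main}

Let $N\ge3$ and $\eps\in(0,1]$. We set $w_k=0$ for $|k|>1/\eps$ and
\begin{equation}\label{eq:weights}
 w_k=c_d\langle k\rangle^{-d}\sum_{L\in\{1,\sqrt{\log N},1/\eps\}}\Bigl(1+\Bigl|\log\frac{\langle k\rangle}{L}\Bigr|\Bigr)^{-2},\qquad |k|\le1/\eps .
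\end{equation}
The three values of $L$ are the frequencies responsible for the three cases in \eqref{eq:rate}. Summing over dyadic shells, we can fix $c_d>0$, depending only on $d$, such that
\begin{equation}\label{eq:w}
 \sum_kw_k\le\frac12,\qquad w_k\gtrsim\eps^d\quad\text{for }|k|\le1/\eps .
\end{equation}
The second bound comes from the term $L=1/\eps$.

Let $S$ be the Fourier multiplier with symbol $\sqrt{w_k}$. Let $V\subset L^2(\T^d)$ be the space of real trigonometric polynomials with spectrum in $\{|k|\le1/\eps\}$, with an orthonormal basis $(f_l)$. For a probability measure $u$ we define operators on $V$, and functions in $V$, by
\[
 A_ua:=N\,S(u\,Sa),\qquad G_u:=(1\vee A_u)^{-1/2},\qquad\sigma_l[u]:=SG_uf_l .
\]
Since $\langle a,A_ua'\rangle=N\langle u,Sa\,Sa'\rangle$, the operator $A_u$ is symmetric and non-negative. Thus $G_u$ is defined by functional calculus, and $\|G_u\|\le1$. With independent $d$-dimensional Brownian motions $W=(W^l)$, equation \eqref{eq:new-intro} reads
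\begin{equation}\label{eq:SPDE}
 \md u_t=\frac12\Delta u_t\,\md t+\sum_l\nabla\cdot\bigl(u_t\,\sigma_l[u_t]\,\md W^l_t\bigr).
\end{equation}
If $A_u\ge1$, then $(\sqrt N\sigma_l[u])_l$ is an orthonormal basis of $V$ in $L^2(u)$. In that case the flux is the one in \eqref{eq:DK}, with each component of $\xi$ projected onto $\sqrt u\,V$.

\begin{definition}[Solution]
A solution to \eqref{eq:SPDE} is an adapted, weakly continuous process of probability measures such that for all $\varphi\in C^\infty(\T^d)$ and $t\ge0$, almost surely,
\begin{equation}\label{eq:weak}
 \langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\frac12\int_0^t\langle u_s,\Delta\varphi\rangle\,\md s-\sum_l\int_0^t\langle u_s,\sigma_l[u_s]\nabla\varphi\rangle\cdot\md W^l_s .
\end{equation}
\end{definition}

\begin{proposition}[Well-posedness and regularity]\label{prop:wp}
For every random probability measure $u_0$ independent of $W$, equation \eqref{eq:SPDE} has a pathwise unique solution, which is adapted to the filtration generated by $u_0$ and $W$. For all $k\in\Z^d$ and $t\ge0$,
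\begin{equation}\label{eq:decay}
 \E[|\hat u_t(k)|^2]\le\frac43\exp\Bigl(-\frac18\min\{\eps|k|,t|k|^2\}\Bigr).
\end{equation}
In particular, for each $t>0$ the measure $u_t$ almost surely has a smooth density.
\end{proposition}

The proof is in Appendix~\ref{app:wp}. To measure the error, we set
\[
 \Psi_t\varphi:=N\log P_te^{\varphi/N}
\]
for continuous $\varphi$ that is real or satisfies $\|\varphi\|_\infty\le\pi N/4$. In both cases $P_te^{\varphi/N}$ has positive real part, and $\log$ denotes the principal branch. By independence of the particles,
\[
 \E[e^{\langle\mu_t,\varphi\rangle}]=\E\Bigl[\prod_{i=1}^NP_te^{\varphi/N}(B_0^i)\Bigr]=\E[e^{\langle\mu_0,\Psi_t\varphi\rangle}].
\]
Following \cite{DDP26}, we call
\[
 \Err_t(\varphi):=\bigl|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle u_0,\Psi_t\varphi\rangle}]\bigr|
\]
the dynamic error. If $u_0$ has the law of $\mu_0$, then it equals the full weak error.

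\begin{assumption}[Initial condition]\label{ass}
The number $\rho_{\min}\ge0$ is such that either $u_0\ge\rho_{\min}\,\md x$ almost surely, or $u_0$ is the empirical measure of $N$ independent points with a common law $\rho_0\ge\rho_{\min}\,\md x$.
\end{assumption}

Every initial condition satisfies this with $\rho_{\min}=0$.

\begin{theorem}\label{thm:main}
Let $u$ solve \eqref{eq:SPDE} under Assumption~\ref{ass}. Let $\alpha>0$ and let $\varphi\in C^\alpha$ satisfy $\|\varphi\|_\infty\le\pi N/4$. Then
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\Err_t(\varphi)\lesssim e^{\|\varphi\|_\infty}\|\varphi\|_{C^\alpha}^2\Bigl(\frac{\eps^{2\alpha}}N+\frac R{N^2}\Bigr)
\end{equation}
for each of the following choices of $R$.
\begin{enumerate}
\item[i)] For every $\alpha$: $R=\eps^{-d}\min\{1,\eps^{-d}\exp(-c\rho_{\min}N\eps^d)\}$, where $c=c(d)>0$.
\item[ii)] For $\alpha<d/2$: $R=\eps^{2\alpha-d}$. For $\alpha=d/2$: $R=(1+\log\frac1\eps)^3$.
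\item[iii)] For $\alpha>d/2$ and $\eps\ge N^{-\beta}$ with $0<\beta<1/d$: $R=(\log N)^{-\min\{\alpha-d/2,1\}}$, multiplied by $(\log\log N)^3$ if $\alpha=d/2+1$.
\end{enumerate}
\end{theorem}

The first term in \eqref{eq:main} is caused by the frequency cutoff and the second by the threshold in $G_u$.

\begin{proof}
Replacing $\varphi$ by $P_\eta\varphi$ and letting $\eta\to0$, we may assume that $\varphi$ is smooth. We introduce the covariance defect
\begin{equation}\label{eq:defect}
 D_u(b):=\frac1N\langle u,b^2\rangle-\sum_l\langle u,b\,\sigma_l[u]\rangle^2,\qquad b\in C(\T^d,\C).
\end{equation}
Since $\operatorname{Re}\Psi_\tau\varphi=N\log|P_\tau e^{\varphi/N}|\le\|\varphi\|_\infty$ and $u_s$ is a probability measure, Lemma~\ref{lem:duality} gives
\begin{equation}\label{eq:pr1}
 \Err_t(\varphi)\le\frac12e^{\|\varphi\|_\infty}\sum_{i=1}^d\int_0^t\E\bigl[|D_{u_s}(\partial_i\Psi_{t-s}\varphi)|\bigr]\md s .
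\end{equation}
By Lemma~\ref{lem:CH},
\[
 \|\Delta_j\nabla\Psi_\tau\varphi\|_\infty\lesssim a_j(\tau)\|\varphi\|_{C^\alpha},\qquad a_j(\tau):=\frac{2^{j(1-\alpha)}}{1+4^j\tau},
\]
and we note that $\int_0^\infty a_j(\tau)^2\md\tau=4^{-j\alpha}$.

Let $J=\lfloor\log_2\frac1\eps\rfloor$ and $j_0=\log_2\sqrt{\log N}$. For $j<J$ the block $\Delta_j$ has spectrum in $\{|k|\le1/\eps\}$, and on this spectrum \eqref{eq:weights} and \eqref{eq:w} give
\begin{equation}\label{eq:m}
 w_k^{-1}\lesssim m_j:=\min\Bigl\{\eps^{-d},\ 2^{jd}\min_{i\in\{0,j_0,J\}}(1+|j-i|)^2\Bigr\}.
\end{equation}
We apply Lemma~\ref{lem:defect} with $b=\partial_i\Psi_{t-s}\varphi$ and $b'=\sum_{j<J}\Delta_jb$. Each frequency belongs to at most three blocks, so $\sum_{|k|\le1/\eps}|\hat b'(k)|^2/w_k\lesssim\sum_{j<J}m_j\|\Delta_jb\|_\infty^2$. Let $\theta(s)$ be the probability that $A_{u_s}\ge1$ fails. Then \eqref{eq:pr1} becomes
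\[
 \Err_t(\varphi)\lesssim e^{\|\varphi\|_\infty}\|\varphi\|_{C^\alpha}^2\Bigl(\frac1N\int_0^\infty\Bigl(\sum_{j\ge J}a_j(\tau)\Bigr)^2\md\tau+\frac\Sigma{N^2}\Bigr),
\]
where
\[
 \Sigma:=\sum_{j<J}m_j\int_0^ta_j(t-s)^2\theta(s)\,\md s .
\]
By Minkowski's inequality, the integral in $\tau$ is at most $(\sum_{j\ge J}2^{-j\alpha})^2\lesssim\eps^{2\alpha}$. It remains to show that $\Sigma\lesssim R$.

For i), we use $m_j\le\eps^{-d}$, which gives $\Sigma\lesssim\eps^{-d}\sup_{s>0}\theta(s)$, and then Lemma~\ref{lem:threshold}.

For ii), we use $\theta\le1$ and $i=J$ in \eqref{eq:m}. This gives $\Sigma\le\sum_{j<J}2^{j(d-2\alpha)}(1+J-j)^2\lesssim R$.

For iii), we use that the heat flow fills empty regions in a time of order $1/\log N$. Let $\gamma=(1-\beta d)/2$ and $s_0=d/(8\gamma\log N)$. The function $s\mapsto\min p_s$ is non-decreasing, and $\min p_s\ge e^{-d/(8s)}$ for $s\le1/(2\pi)$. So for large $N$ and $s\ge s_0$ we have $\min p_s\ge N^{-\gamma}$. Since $N\eps^d\ge N^{2\gamma}$, Lemma~\ref{lem:threshold} yields
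\[
 \theta(s)\lesssim Ne^{-cN^\gamma}\lesssim1/\log N,\qquad s\ge s_0 .
\]
For bounded $N$ the bound $\theta\lesssim1/\log N$ is trivial. On $[0,s_0]$ we use $\theta\le1$ and $a_j^2\le4^{j(1-\alpha)}$. Altogether,
\[
 \Sigma\lesssim\sum_{j\ge0}2^{j(d-2\alpha)}\min\Bigl\{1,\frac{4^j}{\log N}\Bigr\}\min_{i\in\{0,j_0\}}(1+|j-i|)^2 .
\]
If $\alpha>d/2+1$, the choice $i=0$ gives $\Sigma\lesssim1/\log N$. If $d/2<\alpha<d/2+1$, the product of the first two factors decays geometrically on both sides of $j_0$, and $i=j_0$ gives $\Sigma\lesssim2^{j_0(d-2\alpha)}=(\log N)^{d/2-\alpha}$. If $\alpha=d/2+1$, the choice $i=j_0$ gives $\Sigma\lesssim(1+j_0)^3/\log N$.
\end{proof}

\begin{remark}
For $\Lambda\ge1$ and $x\ge0$ we have $\min\{1,e^{\Lambda-x}\}\le e^{1-x/\Lambda}$. With $\Lambda=1\vee d\log\frac1\eps$, part i) therefore implies \eqref{eq:new}. The initial density $\bar u\ge\rho_{\min}/2$ used in \cite{DDP26} also satisfies Assumption~\ref{ass}, with $\rho_{\min}/2$ in place of $\rho_{\min}$. If one starts from it instead of $\mu_0$, the initial error estimated there has to be added.
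\end{remark}

\begin{corollary}\label{cor:rates}
Let $u_0$ have the law of $\mu_0$, and let
\[
 \mathcal E_\alpha:=\sup_{t\ge0}\ \sup_{\|\varphi\|_{C^\alpha}\le1}\bigl|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]\bigr| .
\]
\begin{enumerate}
\item[i)] Let $\alpha\notin\{d/2,d/2+1\}$. Take $\eps=N^{-1/d}$ if $\alpha<d/2$, and $\eps=N^{-\beta}$ with $\frac1{2\alpha}<\beta<\frac1d$ if $\alpha>d/2$. Then $\mathcal E_\alpha\lesssim r_\alpha(N)$, uniformly over all initial configurations.
\item[ii)] Let the particles be initially independent with law $\rho_0\ge\rho_{\min}\,\md x$, where $\rho_{\min}>0$. For $\eps=1\wedge(K\log N/N)^{1/d}$ with $K=K(d,\alpha,\rho_{\min})$ large enough,
\[
 \mathcal E_\alpha\lesssim_{\rho_{\min}}N^{-1-2\alpha/d}(\log N)^{2\alpha/d}.
\]
For $\eps=N^{-\beta}$ with $0<\beta<1/d$, we have $\mathcal E_\alpha\lesssim_{\rho_{\min}}N^{-1-2\alpha\beta}$ for all $\alpha>0$.
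\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from parts ii) and iii) of Theorem~\ref{thm:main}. The second follows from part i), where we take $K\ge1$ with $cK\rho_{\min}\ge1+2\alpha/d$.
\end{proof}

Thus a single equation, with $\eps=N^{-\beta}$ for any $\beta\in(0,1/d)$, has error $O(N^{-2}/\log N)$ on smooth test functions for all initial data, and superpolynomially small error at high density. It is driven by only $O(N^{\beta d})$ Brownian motions. The estimates also pass to moments.

\begin{corollary}
Let $u_0$ have the law of $\mu_0$ and let $R$ be as in Theorem~\ref{thm:main}. For all integers $m\ge2$ and all $\varphi\in C^\alpha$,
\[
 \sup_{t\ge0}\bigl|\E[\langle u_t,\varphi\rangle^m]-\E[\langle\mu_t,\varphi\rangle^m]\bigr|\lesssim m!\,\|\varphi\|_\infty^{m-2}\|\varphi\|_{C^\alpha}^2\Bigl(\frac{\eps^{2\alpha}}N+\frac R{N^2}\Bigr).
\]
\end{corollary}

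\begin{proof}
Apply Cauchy's estimate on the circle $|z|=1/\|\varphi\|_\infty$ to the entire function $z\mapsto\E[e^{z\langle u_t,\varphi\rangle}]-\E[e^{z\langle\mu_t,\varphi\rangle}]$, and use \eqref{eq:main}.
\end{proof}

\section{Lower bounds for all non-negative approximations}\label{sec:lower}

In this section $U$ is an arbitrary random probability measure on $\T^d$. It stands for the value of some approximation at time $t$, and it need not solve any equation. We begin with the dynamic error. The idea is that the duality prescribes a two-point function, which is negative near the diagonal wherever a region of diameter $\sqrt t$ carries only a fraction of a particle.

\begin{theorem}\label{thm:lower}
Let $\alpha>0$ and let $N$ be sufficiently large. For a probability density $\rho_0$ and $t>0$ set
\[
 \mathcal E:=\sup_{\|\varphi\|_{C^\alpha}\le1}\bigl|\E[e^{\langle U,\varphi\rangle}]-e^{\langle\rho_0,\Psi_t\varphi\rangle}\bigr| .
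\]
\begin{enumerate}
\item[i)] For $\rho_0\equiv1$ there is $t\simeq N^{-2/d}$ such that $\mathcal E\gtrsim N^{-1-2\alpha/d}$ for every $U$.
\item[ii)] There are a density $\rho_0\le5$ and a time $t$, depending on $N$, such that $\mathcal E\gtrsim r_\alpha(N)$ for every $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\|\varphi\|_{C^\alpha}\le1$, the function $z\mapsto e^{\langle\rho_0,\Psi_t(z\varphi)\rangle}$ is holomorphic near the closed unit disc. Its second derivative at $0$ is $\mathcal B(\varphi,\varphi)$, where
\[
 \mathcal B(\varphi,\varphi')=\langle\rho_0,P_t\varphi\rangle\langle\rho_0,P_t\varphi'\rangle+\frac1N\langle\rho_0,P_t(\varphi\varphi')-P_t\varphi\,P_t\varphi'\rangle .
\]
Cauchy's estimate and polarization give
\begin{equation}\label{eq:second}
 \bigl|\E[\langle U,\varphi\rangle\langle U,\varphi'\rangle]-\mathcal B(\varphi,\varphi')\bigr|\le4\mathcal E\|\varphi\|_{C^\alpha}\|\varphi'\|_{C^\alpha}.
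\end{equation}
Fix a smooth $\psi:\T^d\to[0,1]$ that equals $1$ on the ball $\{|x|\le1/8\}$. Let $H\ge0$ be smooth and even with $H(0)=0$, and set
\[
 F(x,y)=\psi(x)\psi(y)H(x-y),\qquad F_t=(P_t\otimes P_t)F,
\]
\[
 I(\rho)=\frac1N\int F_t(z,z)\rho(z)\,\md z-\iint F_t(x,y)\rho(x)\rho(y)\,\md x\,\md y .
\]
We have $F=\sum_k\hat H(k)(\psi e_k)\otimes(\psi e_{-k})$. Since $\sum_k\hat H(k)=H(0)=0$, it follows that $\sum_k\hat H(k)\mathcal B(\psi e_k,\psi e_{-k})=-I(\rho_0)$. On the other hand $\iint F\,\md U\md U\ge0$. As $\|\psi e_k\|_{C^\alpha}\lesssim\langle k\rangle^\alpha$, we deduce from \eqref{eq:second} that
\begin{equation}\label{eq:test}
 I(\rho_0)\lesssim\mathcal E\sum_k\langle k\rangle^{2\alpha}|\hat H(k)| .
\end{equation}

\emph{Step 1: constant densities.} Fix a smooth even $H_0\ge0$ supported in the unit ball of $\R^d$, with $H_0(0)=0$ and $\int H_0=1$. For $h\le1/16$ take $H=H_0(\cdot/h)$ and $t=h^2$. The sum in \eqref{eq:test} is then $O(h^{-2\alpha})$. We have $\iint F_t=\iint F\le h^d$. Since $p_{2t}\gtrsim h^{-d}$ on the support of $H$, also
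\[
 \int F_t(z,z)\,\md z=\iint F(x,y)p_{2t}(x-y)\,\md x\,\md y\ge c_1
\]
for some $c_1=c_1(d)>0$. The constant function $\eta=c_1/(2Nh^d)$ therefore satisfies
\begin{equation}\label{eq:const}
 I(\eta)\ge\frac{c_1\eta}N-\eta^2h^d=\frac{c_1^2}{4N^2h^d}.
\end{equation}
Choose $h$ such that $\eta=1$. Then \eqref{eq:test} gives $\mathcal E\gtrsim N^{-2}h^{2\alpha-d}\simeq N^{-1-2\alpha/d}$. This proves i), and ii) for $\alpha\le d/2$.

\emph{Step 2: placing most of the mass far away.} From now on $\psi$ is supported in $\{|x|\le1/4\}$ and $t=1/(400\log N)$. Given a function $0\le\rho'\le1$, we complete it to a probability density $\rho_0=\rho'+\rho''\le5$, with $\rho''$ a multiple of the indicator of $\{|x_1-\frac12|\le\frac18\}$. This set has distance at least $1/8$ from the support of $\psi$ in the first coordinate, so $\langle\rho'',P_t\psi\rangle\le2e^{-1/(128t)}\le2N^{-3}$. Since $0\le F_t\le\|H\|_\infty P_t\psi\otimes P_t\psi$, we obtain
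\begin{equation}\label{eq:bulk}
 I(\rho_0)\ge I(\rho')-4\|H\|_\infty N^{-3}.
\end{equation}
Take $H$ and $\rho'=\eta$ as in Step 1, with $h=\sqrt t$. For large $N$ we have $\eta\le1$, and \eqref{eq:test}, \eqref{eq:const} and \eqref{eq:bulk} give $\mathcal E\gtrsim N^{-2}h^{2\alpha-d}\simeq N^{-2}(\log N)^{d/2-\alpha}$. This proves ii) for $d/2<\alpha\le d/2+1$.

\emph{Step 3: half a particle.} Now take $H(z)=1-\cos(2\pi z_1)$, and let $\rho'$ be the indicator of the cube of volume $1/(2N)$ centered at $0$. The function $F_t$ is Lipschitz uniformly in $t$, so
\[
 I(\rho')=\Bigl(\frac1{2N^2}-\frac1{4N^2}\Bigr)F_t(0,0)+O(N^{-2-1/d}).
\]
We have $F_t(0,0)=\E[F(B_t,B_t')]$ for independent Brownian motions started at $0$. The event that $|B_t|,|B_t'|\le2\sqrt t$ and that the first coordinates differ by at least $\sqrt t$ has a positive probability independent of $t$. Hence $F_t(0,0)\gtrsim t$ for small $t$. By \eqref{eq:test} and \eqref{eq:bulk} we get $\mathcal E\gtrsim N^{-2}/\log N$, which is the remaining case.
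\end{proof}

Next we compare $U$ directly with the particle system. The approximation may now be initialized in any way, but it has to be coarse-grained.

\begin{theorem}\label{thm:lower-full}
Let the particles be initially independent, with a law $\rho_0$ that vanishes on a non-empty open set. Let $\alpha,\beta>0$ and $n=\lceil N^\beta\rceil$. For all sufficiently large $N$ there is $t\simeq1/\log N$ such that every $U$ with
\begin{equation}\label{eq:resolution}
 \E[|\hat U(k)|^2]\le(Nn)^{-3}\qquad\text{for all }|k|\ge n
\end{equation}
satisfies
\[
 \mathcal E:=\sup_{\|\varphi\|_{C^\alpha}\le1}\bigl|\E[e^{\langle U,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]\bigr|\gtrsim N^{-2-4\beta}(\log N)^{-2\alpha}.
\]
The constants may depend on $\rho_0$.
\end{theorem}

\begin{remark}
By \eqref{eq:decay}, the solution of \eqref{eq:SPDE} with $\eps=N^{-\beta'}$ satisfies \eqref{eq:resolution} for every $\beta>\beta'$ and large $N$. On smooth test functions it reaches the exponent $2$ for every $\beta'\in(0,1/d)$. By the theorem, no larger exponent can be reached at all of these resolutions. The theorem also shows that, in the presence of an empty region, no non-negative model of polynomial resolution converges superpolynomially, uniformly in time.
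\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower-full}]
Let $x_0$ be a point of the open set, $\rho_t=P_t\rho_0$ and $\ell=1/\log N$. Let $a\in(0,1)$ be a constant to be chosen below. The value $\rho_t(x_0)$ tends to $0$ as $t\to0$ and to $1$ as $t\to\infty$, so for large $N$ there is $t$ with
\[
 \rho_t(x_0)=a\ell^{-d}N^{-1}n^{-2}.
\]
From $\min p_t\le\rho_t(x_0)\le Ce^{-c/t}$ we get $t\simeq\ell$, with constants that do not depend on $a$ once $N$ is large in terms of $a$.

Let $\psi=\psi_0((\cdot-x_0)/\ell)$ for a fixed non-zero smooth $\psi_0\ge0$ supported in the unit ball. The series for the periodic heat kernel gives $|\nabla p_t|\lesssim p_t/t$ for $t\le1$. Hence $|\nabla\log\rho_t|\lesssim1/\ell$, and $\rho_t\simeq\rho_t(x_0)$ on the support of $\psi$. For some $C_1\ge1$ independent of $a$ we therefore have
\[
 \langle\rho_t,\psi\rangle\le\frac{C_1a}{Nn^2},\qquad\langle\rho_t,\psi^2\rangle\ge\frac a{C_1Nn^2}.
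\]
For integers $j$ define
\[
 \Gamma(j)=\E\bigl[|\langle U,\psi e^{2\pi ijx_1}\rangle|^2\bigr]=\E\iint\psi(x)\psi(y)\cos(2\pi j(x_1-y_1))\,U(\md x)U(\md y),
\]
and define $\Gamma^\mu(j)$ in the same way with $\mu_t$ in place of $U$. Since $U\ge0$ and $1-\cos(2ns)\le4n^2(1-\cos s)$,
\begin{equation}\label{eq:cos}
 \Gamma(0)-\Gamma(2n)\le4n^2(\Gamma(0)-\Gamma(1)).
\end{equation}
For the particles, the diagonal terms give $\Gamma^\mu(0)\ge N^{-1}\langle\rho_t,\psi^2\rangle$. They cancel in $\Gamma^\mu(0)-\Gamma^\mu(1)$, so this difference is at most $2\langle\rho_t,\psi\rangle^2$. As in \eqref{eq:second}, we have $|\Gamma(j)-\Gamma^\mu(j)|\lesssim\mathcal E\ell^{-2\alpha}$ for $j=0,1$. Finally, we expand $\psi$ in a Fourier series and use \eqref{eq:resolution} and $|\hat U|\le1$:
\[
 \Gamma(2n)^{1/2}\le(Nn)^{-3/2}\sum_{|q|\le n}|\hat\psi(q)|+\sum_{|q|>n}|\hat\psi(q)|\lesssim(Nn)^{-3/2}.
\]
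Here the first sum is $O(1)$, and the second is $O((n\ell)^{-M})$ for every $M$. Inserting these bounds in \eqref{eq:cos} gives
\[
 \frac a{C_1N^2n^2}\le\frac{8C_1^2a^2}{N^2n^2}+C(Nn)^{-3}+Cn^2\ell^{-2\alpha}\mathcal E .
\]
With $a=1/(16C_1^3)$ and $N$ large, it follows that $\mathcal E\gtrsim\ell^{2\alpha}N^{-2}n^{-4}$.
\end{proof}

\section{Upper bounds for the covariance defect}\label{sec:defect}

The first lemma is deterministic. It says that our noise is never stronger than that of \eqref{eq:DK}, and that on $V$ the difference is of order $N^{-2}$, however degenerate $u$ is.

\begin{lemma}\label{lem:defect}
Let $u$ be a probability measure and let $D_u$ be as in \eqref{eq:defect}. For real $b$ we have $0\le D_u(b)\le N^{-1}\langle u,b^2\rangle$. For all $b\in C(\T^d,\C)$ and $b'\in V+iV$,
\[
 |D_u(b)|\le\frac2N\|b-b'\|_\infty^2+\frac{\mathbf 1_{\{A_u\not\ge1\}}}{2N^2}\sum_{|k|\le1/\eps}\frac{|\hat b'(k)|^2}{w_k}.
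\]
\end{lemma}

\begin{proof}
Define $T:L^2(u)\to V$ by $Tb=S(bu)$. Its adjoint is $T^*a=Sa$, so $A_u=NTT^*$. For real $b$ we have $\langle u,b\sigma_l[u]\rangle=\langle G_uTb,f_l\rangle$, and therefore
\[
 D_u(b)=\frac1N\|b\|_{L^2(u)}^2-\|G_uTb\|_{L^2}^2 .
\]
The first claim follows from $\|G_uT\|^2=N^{-1}\|G_uA_uG_u\|\le N^{-1}$.

If $b'=Sa$ with $a\in V$, then $Tb'=A_ua/N$ and $\|b'\|^2_{L^2(u)}=\langle a,A_ua\rangle/N$. Since $\lambda-\lambda^2/(1\vee\lambda)=\lambda(1-\lambda)^+$, we obtain
\[
 D_u(b')=\frac1{N^2}\langle a,A_u(1-A_u)^+a\rangle\le\frac{\mathbf 1_{\{A_u\not\ge1\}}}{4N^2}\|a\|_{L^2}^2,\qquad\|a\|_{L^2}^2=\sum_{|k|\le1/\eps}\frac{|\hat b'(k)|^2}{w_k}.
\]
On real functions $D_u$ is a non-negative quadratic form, so $D_u(b)\le2D_u(b-b')+2D_u(b')$, with $D_u(b-b')\le N^{-1}\langle u,(b-b')^2\rangle$. For complex $b$, the Cauchy--Schwarz inequality for this form gives $|D_u(b)|\le D_u(\operatorname{Re}b)+D_u(\operatorname{Im}b)$. We conclude by adding the bounds for the real and imaginary parts.
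\end{proof}

Because $D_u\ge0$, the solution obeys the same Chernoff bounds as the particle system. We use this to show that the threshold is rarely active where the mean density is large.

\begin{lemma}\label{lem:threshold}
There are $c,C>0$, depending only on $d$, such that under Assumption~\ref{ass}, for all $s>0$ and with $\rho:=\rho_{\min}\vee\min p_s$,
\[
 \PP(A_{u_s}\not\ge1)\le C\eps^{-d}\exp(-c\rho N\eps^d).
\]
\end{lemma}

\begin{proof}
Partition $\T^d$ into half-open cubes $Q$ of side $h=1/\lceil16d/\eps\rceil$. By Lemmas~\ref{lem:defect} and~\ref{lem:duality}, we have $\E[e^{\langle u_s,\varphi\rangle}]\le\E[e^{\langle u_0,\Psi_s\varphi\rangle}]$ for real smooth $\varphi$. By bounded pointwise approximation this also holds for $\varphi=-N\mathbf 1_Q$. With $\vartheta=1-e^{-1}$ we obtain
\[
 \E[e^{-Nu_s(Q)}]\le\E\bigl[\exp\bigl(N\langle u_0,\log(1-\vartheta P_s\mathbf 1_Q)\rangle\bigr)\bigr]\le e^{-\vartheta N\rho h^d}.
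\]
In the first case of Assumption~\ref{ass}, the last step follows from $\log(1-x)\le-x$ and $P_su_0\ge\rho$. In the second case the middle term equals $(1-\vartheta\langle\rho_0,P_s\mathbf 1_Q\rangle)^N$, and $P_s\rho_0\ge\rho$. Since $\vartheta-\frac12\ge\frac18$, Markov's inequality and a union bound show that
\begin{equation}\label{eq:cubes}
 u_s(Q)\ge\tfrac12\rho h^d\quad\text{for all }Q
\end{equation}
holds with probability at least $1-h^{-d}e^{-N\rho h^d/8}$.

We now use a standard sampling argument for trigonometric polynomials. Let $g\in V$, let $x_Q$ minimize $|g|$ on $\overline Q$, and set $\tilde g=\sum_Qg(x_Q)\mathbf 1_Q$. Taylor expansion around $x$ gives $|\tilde g(x)-g(x)|\le\sum_{\nu\ne0}h^{|\nu|}|\partial^\nu g(x)|/\nu!$, where $\nu$ runs over multi-indices. Since $\|\partial^\nu g\|_{L^2}\le(2\pi/\eps)^{|\nu|}\|g\|_{L^2}$,
\[
 \|\tilde g-g\|_{L^2}\le(e^{2\pi dh/\eps}-1)\|g\|_{L^2}\le(e^{\pi/8}-1)\|g\|_{L^2}\le\tfrac12\|g\|_{L^2}.
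\]
On the event \eqref{eq:cubes} it follows that $\langle u_s,g^2\rangle\ge\frac\rho2\|\tilde g\|_{L^2}^2\ge\frac\rho8\|g\|_{L^2}^2$. Taking $g=Sa$ and using \eqref{eq:w}, we get $A_{u_s}\ge c_2\rho N\eps^d$ for some $c_2=c_2(d)>0$. This proves the claim if $c_2\rho N\eps^d\ge1$. Otherwise the claimed bound is at least $1$, provided that $C\ge e^{c/c_2}$.
\end{proof}

\section{The negative part of the spectral regularization}\label{sec:spectral}

Here we return to \eqref{eq:spectral}, in the setting of \cite{DDP26}. Thus $\hat K_\eps=\chi(\eps\,\cdot)$ for an even $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, the function $f$ is continuous with $|f(x)|\lesssim\sqrt x$, and $\tilde u_0$ is a bounded probability density, possibly random. We let $\tilde u$ be a mild solution that belongs to $L^2(\Omega;C([0,T];L^2))$ for all $T$. Constants may depend on $\chi$ and $f$. The improvement over \cite{DDP26} comes from the fact that the fluctuations are small exactly where the density is small.

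\begin{proposition}\label{prop:spectral}
For every $c>0$, uniformly in $\tilde u_0$,
\[
 \sup_{t\ge0}\int_0^te^{-c(t-s)}\E[\|\tilde u_s^-\|_{L^1}^2]^{1/2}\,\md s\lesssim_c\delta^2+\delta\eps^2 .
\]
\end{proposition}

\begin{remark}
The negative part enters the proof of \cite[Theorem~1.3]{DDP26} only through this integral. That theorem therefore holds with $\delta^2+\delta\eps^2$ in place of $\delta\rho_{\max}^{1/2}\exp(-c\rho_{\min}^2/(\kappa^2\rho_{\max}))$. For $f=\sqrt\cdot$, $\rho_{\min}=0$ and $\alpha\le4$, the choice $\eps=N^{-1/(\alpha+d)}$ improves the dynamic error of \eqref{eq:spectral} from $N^{-1-\alpha/(2\alpha+d)}$ to $N^{-1-\alpha/(\alpha+d)}$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
We work conditionally on $\tilde u_0$ and derive a bound, pointwise in time, that does not depend on it. Let $\rho_t=P_t\tilde u_0$, $v_t=\tilde u_t-\rho_t$ and
\[
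 m_t(x)=\bigl\|(|v_t(x)|-\rho_t(x))^+\bigr\|_{L^2(\Omega)},\qquad M_t=\int m_t(x)\,\md x .
\]
The function $M$ is locally bounded. Since $\tilde u^-\le(|v|-\rho)^+$, Minkowski's inequality gives $\E[\|\tilde u_t^-\|_{L^1}^2]^{1/2}\le M_t$. Let $q_r=\nabla P_rK_\eps$. Since $\tilde u^+\le2\rho+(|v|-\rho)^+$, the mild formulation and the inequalities of Burkholder--Davis--Gundy and Minkowski give
\begin{equation}\label{eq:BDG}
 \|v_t(x)\|_{L^4(\Omega)}^2\lesssim\frac1N\int_0^t|q_{t-s}|^2*(\rho_s+m_s)(x)\,\md s .
\end{equation}
We integrate the identity $\partial_s[(P_{t-s}K_\eps)^2*\rho_s]=|q_{t-s}|^2*\rho_s$, and the same identity with $1$ in place of $\rho$. This gives
\[
 \int_0^t|q_{t-s}|^2*\rho_s\,\md s\le K_\eps^2*\rho_t,\qquad\int_0^\infty\|q_r\|_{L^2}^2\,\md r\le\|K_\eps\|_{L^2}^2\lesssim\eps^{-d}.
\]
Moreover $K_\eps^2*\rho_t\lesssim\eps^{-d}(\rho_t+E_t)$, where
\[
 E_t(x)=\eps^d\int K_\eps(z)^2\bigl|\rho_t^{1/6}(x-z)-\rho_t^{1/6}(x)\bigr|^6\md z .
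\]
Let $B$ be a standard Brownian motion in $\R^d$. H\"older's inequality applied to $\nabla\rho_t(x)=t^{-1}\E[B_t\tilde u_0(x+B_t)]$ gives $|\nabla\rho_t|^6\rho_t^{-5}\le t^{-6}\E[|B_t|^6\tilde u_0(\cdot+B_t)]$. Hence $\|\nabla\rho_t^{1/6}\|_{L^6}^6\lesssim t^{-3}$. Together with $\|\rho_t^{1/6}\|_{L^6}=1$ and the rapid decay of $K_\eps$ on the scale $\eps$, this shows that $\int E_t\lesssim1\wedge(\eps^2/t)^3$.

We can now write \eqref{eq:BDG} as
\[
 \|v_t(x)\|_{L^4(\Omega)}^2\lesssim\delta^2\rho_t(x)+Y_t(x),\qquad Y_t=\delta^2E_t+\frac1N\int_0^t|q_{t-s}|^2*m_s\,\md s .
\]
Where $Y_t\le\delta^2\rho_t$ we use $(|v|-\rho)^+\le v^2/\rho$, and elsewhere we use $(|v|-\rho)^+\le|v|$. In both cases $m_t\lesssim\delta^2+Y_t^{1/2}$. Let $\zeta(r)=\|q_r\|_{L^2}^2/\|K_\eps\|_{L^2}^2$, so that $\int_0^\infty\zeta\le1$. Integrating in $x$ and using Jensen's and Young's inequalities, we find
\[
 M_t\le C\delta^2+C\delta\bigl(1\wedge(\eps^2/t)^{3/2}\bigr)+C\delta(\zeta*M)_t^{1/2}\le g_t+\tfrac12(\zeta*M)_t,
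\]
where $*$ now denotes convolution on $\R_+$ and $g_t=C'\delta^2+C\delta(1\wedge(\eps^2/t)^{3/2})$. Iteration gives $M\le\sum_{n\ge0}2^{-n}\zeta^{*n}*g$. The integral of $g$ over any interval of length one is $O(\delta^2+\delta\eps^2)$, and convolution with $\zeta$ preserves this bound. Summing over unit intervals against the exponential weight proves the claim.
\end{proof}

\section{Duality and estimates for the Cole--Hopf solution}\label{sec:duality}

\begin{lemma}\label{lem:duality}
Let $u$ solve \eqref{eq:SPDE}. Let $\varphi$ be smooth, and either real or such that $\|\varphi\|_\infty\le\pi N/4$. Then
\[
 \E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle u_0,\Psi_t\varphi\rangle}]=-\frac12\sum_{i=1}^d\int_0^t\E\bigl[e^{\langle u_s,\Psi_{t-s}\varphi\rangle}D_{u_s}(\partial_i\Psi_{t-s}\varphi)\bigr]\md s .
\]
\end{lemma}

\begin{proof}
The function $\varphi_s=\Psi_{t-s}\varphi$ is smooth on $[0,t]\times\T^d$. Since $e^{\varphi_s/N}$ solves the backward heat equation, we have $\partial_s\varphi_s+\frac12\Delta\varphi_s=-\frac1{2N}\sum_i(\partial_i\varphi_s)^2$. Formula \eqref{eq:weak} extends to smooth time-dependent test functions by Fourier expansion, so
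\[
 \md\langle u_s,\varphi_s\rangle=-\frac1{2N}\sum_i\langle u_s,(\partial_i\varphi_s)^2\rangle\,\md s-\sum_l\langle u_s,\sigma_l[u_s]\nabla\varphi_s\rangle\cdot\md W^l_s .
\]
We apply It\^o's formula to the exponential function and take expectations. All integrands are bounded, so the stochastic integral has mean zero.
\end{proof}

The next estimate is a variant of \cite[Lemma~5.3]{DDP26} and is proved in the same way.

\begin{lemma}\label{lem:CH}
If $\alpha>0$ and $\|\varphi\|_\infty\le\pi N/4$, then for all $j\ge0$ and $\tau>0$,
\[
 \|\Delta_j\nabla\Psi_\tau\varphi\|_\infty\lesssim\frac{2^{j(1-\alpha)}}{1+4^j\tau}\|\varphi\|_{C^\alpha}.
\]
\end{lemma}

\begin{proof}
We use the following composition estimate \cite[Section~5.5]{RS96}. If $\gamma>0$ and $\Theta:\C\to\C$ is smooth as a function on $\R^2$, with $\Theta(0)=0$, then $\|\Theta(g)\|_{C^\gamma}\le C\|g\|_{C^\gamma}$. The constant depends only on $d$, $\gamma$, and bounds for $\|g\|_\infty$ and for finitely many derivatives of $\Theta$.

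First, it shows that $g=N(e^{\varphi/N}-1)$ satisfies $\|g\|_{C^\alpha}\lesssim\|\varphi\|_{C^\alpha}$. Next, the values of $P_\tau e^{\varphi/N}$ and the number $m=\int e^{\varphi/N}$ lie in the convex hull of $\{e^z:|z|\le\pi/4\}$, which is a compact subset of the open right half-plane. We extend $\log$ from this set to a smooth compactly supported function and apply the estimate to $\Theta=\log(m+\cdot)-\log m$. For every $\gamma>0$ we get
\[
 \|\Psi_\tau\varphi-N\log m\|_{C^\gamma}\lesssim_\gamma N\|P_\tau e^{\varphi/N}-m\|_{C^\gamma}=\|P_\tau g-\hat g(0)\|_{C^\gamma}.
\]
For $\gamma=\alpha$ the right hand side is $O(\|g\|_{C^\alpha})$. For $\gamma=\alpha+2$ it is $O(\tau^{-1}\|g\|_{C^\alpha})$, by heat kernel smoothing for $\tau\le1$ and by the spectral gap for $\tau\ge1$. We combine both bounds with Bernstein's inequality, which gives $\|\Delta_j\nabla\Psi_\tau\varphi\|_\infty\lesssim2^{j(1-\gamma)}\|\Psi_\tau\varphi-N\log m\|_{C^\gamma}$.
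\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Proposition~\ref{prop:wp}}\label{app:wp}

In the existence and uniqueness parts, constants may depend on $N$ and $\eps$. We start with two properties of the coefficients. By \eqref{eq:w} and $\|G_u\|\le1$,
\begin{equation}\label{eq:parabolic}
 \sum_l\sigma_l[u](x)^2=\|G_uS\delta_x\|_{L^2}^2\le\sum_kw_k\le\frac12 .
\end{equation}
Next, let $A,A'$ be symmetric matrices with orthonormal eigenpairs $(\lambda_i,a_i)$ and $(\lambda'_j,a_j')$. For any function $g$ we have $\|g(A)-g(A')\|_{\mathrm{HS}}^2=\sum_{i,j}|g(\lambda_i)-g(\lambda_j')|^2\langle a_i,a_j'\rangle^2$. Since $\lambda\mapsto(1\vee\lambda)^{-1/2}$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:Lip}
 \|G_u-G_{u'}\|^2\le\|A_u-A_{u'}\|_{\mathrm{HS}}^2\le C\sum_{|q|\le2/\eps}|\hat u(q)-\hat u'(q)|^2 .
\end{equation}

\emph{Existence.} Let $(\mathcal G_t)$ be the completed filtration generated by $u_0$ and $W$. On an extension of the probability space, take a Brownian motion $B$ independent of $(u_0,W)$, and a point $X_0\in[0,1)^d$ with conditional law $u_0$ given $(u_0,W,B)$. Consider the equation in $\R^d$
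\[
 \md X_t=\Bigl(1-\sum_l\sigma_l[u_t](X_t)^2\Bigr)^{1/2}\md B_t-\sum_l\sigma_l[u_t](X_t)\,\md W_t^l,
\]
where $u_t$ is the conditional law of $X_t$ modulo $\Z^d$ given $\mathcal G_t$. Future increments of $W$ are independent of $X_t$ and $\mathcal G_t$ jointly. So we may equally condition on $\mathcal G_\infty$, which provides a continuous version of $u$.

By \eqref{eq:parabolic} and \eqref{eq:Lip}, the coefficients are bounded, and they are Lipschitz in $X_t$ and in finitely many Fourier coefficients of $u_t$. For two processes $X,X'$, Jensen's inequality gives $\E[|\hat u_t(q)-\hat u_t'(q)|^2]\le4\pi^2|q|^2\E[|X_t-X_t'|^2]$. Hence the Picard iterates satisfy
\[
 \E\Bigl[\sup_{s\le t}|X^{n+1}_s-X^n_s|^2\Bigr]\le C\int_0^t\E[|X_s^n-X_s^{n-1}|^2]\,\md s,
\]
and they converge to a solution. Its quadratic variation is $t$ times the identity matrix. We apply It\^o's formula to $\varphi(X_t)$ and condition on $\mathcal G_t$. The integral against $B$ vanishes, and the conditional expectation passes inside the integrals against $\md s$ and $W$. The result is \eqref{eq:weak}.

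\emph{Regularity.} Let $u$ be any solution and let $\lambda_k=4\pi^2|k|^2$. By \eqref{eq:weak},
\begin{equation}\label{eq:Fourier}
 \md\hat u_t(k)=-\frac{\lambda_k}2\hat u_t(k)\,\md t+2\pi i\sum_l\langle G_{u_t}S(e_{-k}u_t),f_l\rangle\,k\cdot\md W^l_t ,
\end{equation}
and $\|S(e_{-k}u)\|_{L^2}^2=\sum_qw_q|\hat u(k+q)|^2$. So by It\^o's isometry, $y_k(t)=\E[|\hat u_t(k)|^2]\le1$ satisfies
\[
 y_k(t)\le e^{-\lambda_k(t-s)}y_k(s)+\int_s^t\lambda_ke^{-\lambda_k(t-\tau)}\sum_qw_qy_{k+q}(\tau)\,\md\tau,\qquad s\le t .
\]
Let $Y(r,s)=\sup\{y_k(t):|k|\ge r,\ t\ge s\}$. For $r>0$ and $h\ge(2r)^{-2}$ we obtain
\[
 Y(r,s+h)\le\bigl(e^{-\pi^2}+\tfrac12\bigr)Y(r-1/\eps,s)\le\tfrac34Y(r-1/\eps,s).
\]
Given $k\ne0$ and $t$, take $h=|k|^{-2}$ and $n=\lfloor\min\{\eps|k|/2,t|k|^2\}\rfloor$. Starting from $Y(|k|,t)$ we can apply this inequality $n$ times, because the radii stay at least $|k|/2$ and the times stay non-negative. Thus $y_k(t)\le(3/4)^n$, which implies \eqref{eq:decay}.

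\emph{Uniqueness.} Let $u,u'$ be solutions with the same initial condition and noise, and set $z_k(t)=\E[|\hat u_t(k)-\hat u_t'(k)|^2]\le4$. We decompose
\[
 G_uS(e_{-k}u)-G_{u'}S(e_{-k}u')=G_uS(e_{-k}(u-u'))+(G_u-G_{u'})S(e_{-k}u').
\]
Using \eqref{eq:Fourier}, \eqref{eq:Lip}, the bound $\|S(e_{-k}u')\|_{L^2}\le1$ and $(a+b)^2\le\frac32a^2+3b^2$, we find
\[
 z_k(t)\le\int_0^t\lambda_ke^{-\lambda_k(t-s)}\Bigl(\frac32\sum_qw_qz_{k+q}(s)+C\sum_{|q|\le2/\eps}z_q(s)\Bigr)\md s .
\]
Let $\omega=(6/7)^\eps$ and $Z=\sup\{\omega^{|k|}z_k(t):k\in\Z^d,\ t\le t_0\}$. Since $\omega^{-|q|}\le7/6$ whenever $w_q\ne0$,
\[
 Z\le\sup_k\Bigl[(1-e^{-\lambda_kt_0})\Bigl(\frac78+C\omega^{|k|}\Bigr)\Bigr]Z .
\]
The second factor in the bracket is at most $15/16$ for all but finitely many $k$. For the remaining $k$, the first factor is small if $t_0$ is small. Hence $Z=0$ for some $t_0>0$ that depends only on $d$, $N$ and $\eps$. Repeating the argument on consecutive intervals of length $t_0$ gives $u=u'$. \qed

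\end{document}
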